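# The constrained 2D Navier–Stokes equations by one global contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak, Dhariwal and Mariani proved that the two-dimensional Navier–Stokes equations constrained to the unit sphere of $L^2$ have unique global strong solutions on the torus and on the plane. We give a one-page proof. We compose the nonlinearity with the nearest-point projection, in a suitable $H^2$ norm, onto a ball of the $H^1$ norm. The equation then becomes a contraction with constant $1/2$ on every time interval, and the projection never moves the solution. No local theory, continuation, Galerkin approximation or compactness is needed. We also give a short direct proof of their inviscid limit theorem, with a rate, which assumes no result about the Euler equations.

## 1. The theorems

Let $D$ be $\mathbb T^2$ or $\mathbb R^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$, and $\|\cdot\|_p$ for the $L^p$ norm. Let $H$ be the space of divergence-free $L^2$ vector fields, with mean zero if $D=\mathbb T^2$, and let $\Pi$ be the orthogonal projection onto $H$. Put
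$$
V=H\cap H^1,\qquad E=H\cap H^2,\qquad \|u\|_V^2=\|u\|^2+\|\nabla u\|^2,\qquad A=-\Delta:E\to H .
$$
The constrained Navier–Stokes equations are
$$
u'+\nu Au=G(u),\qquad u(0)=u_0,\qquad\text{where}\quad G(u)=\nu\|\nabla u\|^2u-\Pi(u\cdot\nabla u). \tag{1}
$$
A *solution on $[0,T]$* is an element of
$$
W_T=\{u\in C([0,T];V)\cap L^2(0,T;E):\ u'\in L^2(0,T;H)\}
$$
that satisfies (1) for almost every $t$. This is equivalent to the definition in [1]; see the remark in Section 4.

**Theorem 1.** *Let $\nu>0$ and $u_0\in V$ with $\|u_0\|=1$. For every $T>0$, problem (1) has exactly one solution on $[0,T]$. It satisfies $\|u(t)\|=1$ and $\|\nabla u(t)\|\le\|\nabla u_0\|$.*

By uniqueness, these solutions define a single solution on $[0,\infty)$.

An *Euler solution* with datum $u_0$ is a function $u\in C([0,T];H)\cap L^\infty(0,T;V)$ such that
$$
(u(t),\varphi)+\int_0^t\!\!\int_D(u\cdot\nabla u)\cdot\varphi\,dx\,ds=(u_0,\varphi)\qquad(\varphi\in V,\ 0\le t\le T). \tag{2}
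$$
This class contains the bounded-vorticity solutions of Yudovich [4] and Bardos [5].

**Theorem 2.** *For $0<\nu\le\nu_0\le1$, let $u^\nu$ solve (1) with datum $u_0^\nu\in V$, where*
$$
\|u_0^\nu\|=1,\qquad \|\nabla u_0^\nu\|\le M,\qquad \|\operatorname{curl}u_0^\nu\|_\infty\le M .
$$
*Suppose that $u_0^\nu\to u_0$ in $L^2$ as $\nu\downarrow0$. Then for every $T>0$ there is exactly one Euler solution $u$ with datum $u_0$. Its vorticity is bounded by $M$, and*
$$
\|u^\nu(t)-u(t)\|^2\le 5e\,\big(\|u_0^\nu-u_0\|^2+\nu\big)^{\exp(-Ct)}\qquad(0\le t\le T),
$$
*where $C=C(D,M,T)$. In particular, $u^\nu\to u$ in $C([0,T];L^2)$.*

## 2. Earlier proofs and what is new

Theorem 1 is Theorem 1.1 of Brzeźniak, Dhariwal and Mariani [1], including their case of the plane. I know of two earlier methods of proof.

* In [1] the nonlinearity is multiplied by a cut-off function of the norm of the past trajectory in $C([0,t];V)\cap L^2(0,t;E)$. A Lipschitz estimate of several pages gives a contraction for short times. The cut-off is removed, an a priori bound is proved, and the local solutions are glued together.
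* Brzeźniak and Dhariwal [2] treat a stochastic version on the torus by Galerkin approximation and compactness. Mohan [3] does the same for a deterministic version with a control force, using the Banach–Alaoglu and Aubin–Lions–Simon theorems. This method requires a passage to the limit and a separate uniqueness argument.

**The main contribution is the proof of Theorem 1.** It rests on two observations.

1. On the set $K=\{u\in E:\|u\|_V\le R\}$, the map $G$ is Lipschitz from $H^{3/2}$ to $L^2$, although $K$ is unbounded in $H^{3/2}$. So $G:K\to H$ has Lipschitz constant $1/2$ for a suitable Hilbert norm on $E$. The corresponding estimates in [1, Lemma 3.3] and [3, Section 2] have coefficients that involve $H^2$ norms.
2. The set $K$ is closed and convex. Composing with the nearest-point projection *in that Hilbert norm* therefore extends $G|_K$ to all of $E$ with the same constant.

The truncation thus needs no estimate of its own, and one application of Banach's theorem gives both existence and uniqueness on $[0,T]$, however large $T$ is.

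The a priori bound, reproved in Step 1 below, is that of [1]. The exponential weight is Bielecki's device [7]. Shifting an operator to make a lower-order term small is familiar from the Kato–Rellich theorem. Truncation by composition is used in other settings, for example in [8, Section 8] and [9, Section 5].

Theorem 2 contains Theorem 1.2 of [1], which concerns the torus, assumes that the data converge in $V$, and gives no rate. The proof in [1] uses $L^p$ elliptic estimates, compactness and the uniqueness theorem for the Euler equations. Here one differential inequality replaces all three. For this part I claim no new method: it is Yudovich's energy argument [4], with the familiar splitting into low and high frequencies carried out by the heat kernel. The rate is of the type obtained by Chemin [6] for the unconstrained equations.

## 3. Tools

We use Plancherel's theorem and the two-dimensional Sobolev embeddings $H^{1/2}\subset L^4$ and $H^{3/2}\subset L^\infty$. We also use the fact that the nearest-point projection onto a nonempty closed convex subset of a Hilbert space exists and is $1$-Lipschitz [10, Theorem 5.2 and Proposition 5.3].

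**Cancellations.** For $u\in V$ and $v,w\in H^1$, both scalar or both vector valued, put
$$
b(u,v,w)=\int_D(u\cdot\nabla v)\cdot w\,dx .
$$
This form is continuous, and integration by parts gives $b(u,v,w)=-b(u,w,v)$. In particular, $b(u,v,v)=0$.

Let $\omega=\operatorname{curl}u=\partial_1u_2-\partial_2u_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Since $\operatorname{div}u=0$, we have $\Delta u=\nabla^\perp\omega$. If $u\in E$, then also $u\cdot\nabla u\in H^1$ and $\operatorname{curl}(u\cdot\nabla u)=u\cdot\nabla\omega$. Hence
$$
(u\cdot\nabla u,u)=0,\qquad (u\cdot\nabla u,Au)=b(u,\omega,\omega)=0\qquad(u\in E). \tag{3}
$$

**Chain rules.** For $u\in W_T$, the functions $\|u\|^2$ and $\|\nabla u\|^2$ are absolutely continuous, with derivatives $2(u',u)$ and $2(u',Au)$. This is clear if $u$ is smooth in time, and follows in general by mollifying in time.

**Lemma 3 (heat equation).** *For $u_0\in V$ and $f\in L^2(0,T;H)$, the problem $u'+\nu Au=f$, $u(0)=u_0$ has a unique solution in $W_T$, given by Duhamel's formula. If $u_0=0$, then for every $\gamma>0$,*
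$$
\int_0^Te^{-2\gamma t}\|(\gamma+\nu A)u\|^2\,dt\le\int_0^Te^{-2\gamma t}\|f\|^2\,dt. \tag{4}
$$

*Proof.* At each Fourier frequency $\xi$ the problem is a linear ODE, whose unique solution is given by Duhamel's formula. Put $z=e^{-\gamma t}\hat u(t,\xi)$ and $a=\gamma+\nu|\xi|^2$. Then $z'+az=e^{-\gamma t}\hat f$. Squaring and integrating gives
$$
a|z(t)|^2+\int_0^t\big(|z'|^2+a^2|z|^2\big)\,ds=a|\hat u_0|^2+\int_0^te^{-2\gamma s}|\hat f|^2\,ds .
$$
Summing or integrating over $\xi$ gives $u\in L^2(0,T;E)$, $u'\in L^2(0,T;H)$ and (4). Continuity in $V$ follows by dominated convergence, since the right side at $t=T$ is an integrable majorant for $a|z(t)|^2$. ∎

## 4. Proof of Theorem 1

**Step 1: the a priori bound.** Let $u$ solve (1) on some interval $[0,\tau]$, and put $\lambda=\|\nabla u\|^2$. Pairing (1) with $u$ and with $Au$, and using (3), we get
$$
\frac{d}{dt}\big(\|u\|^2-1\big)=2\nu\lambda\,\big(\|u\|^2-1\big),\qquad \lambda'=2\nu\big(\lambda^2-\|Au\|^2\big).
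$$
The first equation gives $\|u\|\equiv1$. Then $\lambda=(u,Au)\le\|Au\|$, so $\lambda'\le0$. This proves the last assertion of the theorem, and in particular
$$
\|u(t)\|_V\le\|u_0\|_V\qquad(0\le t\le\tau). \tag{5}
$$

**Step 2: the Lipschitz bound.** Fix $R>\|u_0\|_V$ and let $K=\{u\in E:\|u\|_V\le R\}$. For $u,v\in K$ and $w=u-v$,
$$
G(u)-G(v)=\nu\|\nabla u\|^2w+\nu(\nabla u+\nabla v,\nabla w)\,v-\Pi(w\cdot\nabla u+v\cdot\nabla w).
$$
By Hölder's inequality and the Sobolev embeddings,
$$
\|G(u)-G(v)\|\le3\nu R^2\|w\|_V+\|w\|_\infty\|\nabla u\|+\|v\|_4\|\nabla w\|_4\le C_0\|w\|_{H^{3/2}},
$$
where $C_0=C_0(D,\nu,R)$. Choose $\gamma>0$ so large that
$$
C_0(1+|\xi|^2)^{3/4}\le\tfrac12(\gamma+\nu|\xi|^2)\qquad\text{for all }\xi .
$$
Give $E$ the Hilbert norm $\|w\|_*=\|(\gamma+\nu A)w\|$, which is equivalent to the $H^2$ norm. By Plancherel's theorem,
$$
\|G(u)-G(v)\|\le\tfrac12\|u-v\|_*\qquad(u,v\in K). \tag{6}
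$$

**Step 3: the contraction.** The set $K$ is closed and convex in $(E,\|\cdot\|_*)$. Let $P:E\to K$ be the nearest-point projection. By (6), the map $G\circ P:E\to H$ is $\frac12$-Lipschitz, and it vanishes at $0$. So for $v\in L^2(0,T;E)$, Lemma 3 lets us define $\Phi(v)\in W_T$ as the solution of
$$
u'+\nu Au=G(Pv),\qquad u(0)=u_0 .
$$
By (4),
$$
\int_0^Te^{-2\gamma t}\|\Phi(v_1)-\Phi(v_2)\|_*^2\,dt\le\frac14\int_0^Te^{-2\gamma t}\|v_1-v_2\|_*^2\,dt .
$$
Thus $\Phi$ is a contraction of $L^2(0,T;E)$ in an equivalent norm. It has exactly one fixed point $u$, and $u=\Phi(u)\in W_T$.

**Step 4: the projection does not act.** The function $\|u(t)\|_V$ is continuous and starts below $R$. Let $\tau\in(0,T]$ be the largest time such that $\|u\|_V\le R$ on $[0,\tau]$. Then $Pu=u$ almost everywhere on $[0,\tau]$, so $u$ solves (1) there. By (5), $\|u(\tau)\|_V<R$, which forces $\tau=T$. This proves existence.

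Conversely, by (5), every solution on $[0,T]$ lies in $K$ for almost every $t$. It is therefore a fixed point of $\Phi$, and so equals $u$. ∎

**Remark.** In [1], a solution is a function $u\in C([0,T];V)\cap L^2(0,T;E)$ that satisfies Duhamel's formula with source $G(u)$. For any $u$ in this space, (6) with $v=0$ and $R$ large enough gives $G(u)\in L^2(0,T;H)$. By Lemma 3, the two definitions agree.

## 5. Proof of Theorem 2

We need two more standard chain rules, again obtained by mollifying in time.

* If $w\in L^2(0,T;V)$ and $w'\in L^2(0,T;V')$, then $\frac{d}{dt}\|w\|^2=2\langle w',w\rangle$.
* If $\theta\in L^2(0,T;H^1)$, $\theta'\in L^2(0,T;H^{-1})$ and $k\ge0$, then $\frac{d}{dt}\|(\theta-k)_+\|^2=2\langle\theta',(\theta-k)_+\rangle$.

An Euler solution has $u'\in L^\infty(0,T;V')$ by (2), so the first rule gives $\|u(t)\|=\|u_0\|$.

**Lemma 4.** *Let $v,w\in V$, with $\omega=\operatorname{curl}v\in L^\infty$. For $0<\varepsilon\le1$,*
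$$
|b(w,v,w)|\le c\,\big(\|v\|+\|\omega\|_\infty\big)\Big(\|w\|^2\log\frac e\varepsilon+\varepsilon\|w\|\,\|\nabla w\|\Big),
$$
*where $c$ depends only on $D$.*

*Proof.* Let $v_s=e^{s\Delta}v$ and $h_s=\partial_sv_s=\nabla^\perp e^{s\Delta}\omega$. The operator $e^{s\Delta}$ is convolution over $\mathbb R^2$ with the Gaussian kernel $g_s$, if functions on the torus are extended periodically. By scaling, $\|\nabla^kg_s\|_{L^1}=c_ks^{-k/2}$. Hence
$$
\|h_s\|_\infty\le cs^{-1/2}\|\omega\|_\infty,\qquad\|\nabla h_s\|_\infty\le cs^{-1}\|\omega\|_\infty .
$$
Also $\|\nabla v_1\|_\infty\le c\|v\|$, by Sobolev embedding and Plancherel's theorem. Since $v_s\to v$ in $V$ as $s\downarrow0$, the fundamental theorem of calculus and the antisymmetry of $b$ give
$$
b(w,v,w)=b(w,v_1,w)-\int_{\varepsilon^2}^1b(w,h_s,w)\,ds+\int_0^{\varepsilon^2}b(w,w,h_s)\,ds .
$$
The three terms are bounded in absolute value by
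$$
c\|v\|\,\|w\|^2,\qquad 2c\|\omega\|_\infty\|w\|^2\log(1/\varepsilon),\qquad 2c\,\varepsilon\|\omega\|_\infty\|w\|\,\|\nabla w\|,
$$
respectively. ∎

**Step 1: uniform bounds.** By Theorem 1, $\|u^\nu\|=1$ and $\lambda=\|\nabla u^\nu\|^2\le M^2$. Put
$$
\theta(t)=\exp\Big(-\nu\int_0^t\lambda\,ds\Big)\operatorname{curl}u^\nu(t).
$$
Then $\theta\in L^2(0,T;H^1)$. Since $\operatorname{curl}\Pi=\operatorname{curl}$, taking the curl of (1) gives
$$
\theta'+u^\nu\cdot\nabla\theta=\nu\Delta\theta\qquad\text{in }L^2(0,T;H^{-1}).
$$
The function $\eta=(\theta-M)_+$ vanishes at $t=0$, and $\nabla\eta=\mathbf 1_{\{\theta>M\}}\nabla\theta$. Therefore
$$
\tfrac12\tfrac{d}{dt}\|\eta\|^2=-b(u^\nu,\eta,\eta)-\nu\|\nabla\eta\|^2\le0 .
$$
So $\theta\le M$, and in the same way $-\theta\le M$. We conclude that
$$
\|\operatorname{curl}u^\nu(t)\|_\infty\le Me^{\nu M^2t}. \tag{7}
$$

**Step 2: comparison.** Let $v=u^\nu$. Let $\tilde u$ be either $u^\mu$ with $0<\mu\le\nu$, or any Euler solution with datum $u_0$. Put $w=\tilde u-v$, so that $\|w\|\le2$. In this step, $C$ depends only on $D$, $M$, $T$ and a bound for $\|\nabla\tilde u\|$ on $[0,T]$. When $\tilde u=u^\mu$, that bound is $M$.

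Subtract the two equations and pair with $w$. The transport terms give
$$
b(\tilde u,\tilde u,w)-b(v,v,w)=b(w,v,w).
$$
The terms containing $\nu$ give
$$
\nu\big|(\nabla v,\nabla w)-\|\nabla v\|^2(v,w)\big|\le C\nu ,
$$
and those containing $\mu$, if present, obey the same bound. By Lemma 4 and (7), for almost every $t$ and all $0<\varepsilon\le1$,
$$
\frac{d}{dt}\|w\|^2\le C\Big(\|w\|^2\log\frac e\varepsilon+\varepsilon+\nu\Big).
$$
Put $y=(\|w\|^2+\nu)/5\in(0,1]$ and choose $\varepsilon=y(t)$. Then $y'\le Cy\log(e/y)$, which says that $e^{Ct}\log(e/y)$ is nondecreasing. Thus $y(t)/e\le(y(0)/e)^{\exp(-Ct)}$, and so
$$
\|\tilde u(t)-u^\nu(t)\|^2\le5e\,\big(\|\tilde u(0)-u_0^\nu\|^2+\nu\big)^{\exp(-Ct)}. \tag{8}
$$

**Step 3: conclusion.** With $\tilde u=u^\mu$, inequality (8) shows that $u^\nu$ is Cauchy in $C([0,T];H)$ as $\nu\downarrow0$. Let $u$ be its limit. The bounds of Step 1 pass to the limit and give $\|\nabla u(t)\|\le M$ and $\|\operatorname{curl}u(t)\|_\infty\le M$.

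Pair (1) with $\varphi\in V\cap H^3$ and integrate in time. The terms with a factor $\nu$ are $O(\nu)$. Since $\nabla\varphi$ is bounded,
$$
b(u^\nu,u^\nu,\varphi)=-b(u^\nu,\varphi,u^\nu)\longrightarrow-b(u,\varphi,u)=b(u,u,\varphi)
$$
uniformly on $[0,T]$. This proves (2) for such $\varphi$, and by density for all $\varphi\in V$. So $u$ is an Euler solution.

Finally, (8) shows that every Euler solution with datum $u_0$ is the limit of $u^\nu$, which proves uniqueness. Taking $\tilde u=u$ in (8) gives the stated rate. ∎
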